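\documentclass{amsart}

\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}
\title[Standard Special Generic Maps as Local Projections]{Standard Special Generic Maps as Local Projections of the Unit Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Special generic maps are the smooth maps that have no singularities other than definite folds.
Wrazidlo used them to define the fold perfection of a homotopy sphere, and proved that it lies between the Gromoll filtration and the Morse perfection plus one. \par
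We give a short proof of both inequalities by reducing them to a single example, the linear projection of the unit sphere onto a ball.
The proof computes no Hessians, and it also shows at once that the target dimension of a standard special generic map can be lowered.
\end{abstract}

\maketitle

\section{Introduction}

The linear projection of the unit sphere $S^{n}$ onto the unit ball $D^{p}$ folds the sphere over the boundary of the ball.
Smooth maps whose singularities are all of this kind are known as \emph{special generic maps}.
Saeki \cite[Problem 5.3]{S2} asked for which $p$ a given closed manifold has a special generic map into $\R^{p}$, and for homotopy spheres the answer depends on the smooth structure.

Two older invariants of a homotopy sphere bear on this question.
They are the \emph{Gromoll filtration} \cite{G} and the \emph{Morse perfection} of Weiss \cite{We}, who proved that the first exceeds the second by at most one.
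Wrazidlo \cite{Wr} called a special generic map \emph{standard} if its Stein factorization is a ball, and he called the largest target dimension of such a map the \emph{fold perfection}.
He refined the inequality of Weiss as follows, and used the refinement to answer Saeki's question for the Milnor $7$-sphere.

\begin{theorem}[{Wrazidlo \cite[Theorem 1.3]{Wr}}]\label{main}
Every homotopy sphere $\Sigma^{n}$ with $n \geq 7$ satisfies
\begin{enumerate}[$(i)$]
\item $\text{Gromoll filtration of } \Sigma^{n} \leq \text{fold perfection of } \Sigma^{n}$,
\item $(\text{fold perfection of } \Sigma^{n})-1 \leq \text{Morse perfection of } \Sigma^{n}$.
\end{enumerate}
\end{theorem}

The purpose of this note is to simplify the proof.
In \cite{Wr}, a standard map is first turned into a map $h \colon \Sigma^{n} \to D^{p}$, and the main work is to show that $u \cdot h$ is a special generic function for each unit vector $u$.
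The obstacle is that the normal form of a fold uses a curved chart of the target, in which $w \mapsto u \cdot w$ is no longer linear.
Thus \cite[Proposition 3.7]{Wr} locates the critical points of $u \cdot h$, splits the Hessian into two blocks, and gives a separate argument for the invertibility of each block.

We remove the obstacle instead.
Lemma \ref{local} says that $h$ is locally \emph{equal} to the projection $S^{n} \to D^{p}$ after a change of coordinates in the source alone.
Hence $u \cdot h$ is locally a height function of the unit sphere, which is all that part $(ii)$ requires.
For part $(i)$ we go in the opposite direction: we keep the projection and change the smooth structure of $S^{n}$.
Apart from the facts needed to define the three invariants, only calculus is used.

The map obtained in part $(i)$ is the one that Wrazidlo \cite[Section 4]{Wr} builds by gluing, following Weiss \cite[\S 4]{We}.
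Our only change there is to describe it by the Alexander trick, so that its image and fibers are known in advance.
The family $u \cdot h$ is also taken from \cite{Wr}.
What we add is the reduction to Lemma \ref{local}, whose proof borrows the rescaling by a square root from the usual proof of the Morse lemma \cite[Lemma 2.2]{M}.
Generalizations of the projection $S^{n} \to D^{p}$ are a familiar source of examples of special generic maps, see \cite[Proposition 2.1]{S1} and \cite{K}.
We also recall that Saeki \cite{S3} later obtained equality in $(i)$.
That result is quoted from memory, and is neither used nor reproved here. \par\medskip

Section \ref{preliminaries} fixes the definitions, and Section \ref{fold} contains the lemma.
Theorem \ref{main} is proved in Section \ref{proof}.
Section \ref{applications} applies the lemma to lower the target dimension.

\subsection*{Notation}
Throughout, $1 \leq p < n$, and $M^{n}$ is a closed connected smooth manifold.
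We write $u \cdot v$ and $|u|$ for the Euclidean inner product and norm.
Points of the unit sphere $S^{n}$ are written as $(y, w) \in \R^{n-p+1} \times \R^{p}$, and $\pr_{p} \colon S^{n} \to \R^{p}$ is the map $(y, w) \mapsto w$.

\section{Preliminaries}\label{preliminaries}

The definitions below agree with those of \cite{Wr}.

\subsection{Special generic maps}
A smooth map $f \colon M^{n} \to \R^{p}$ is \emph{special generic} if near each singular point $c$ it has the form
\begin{equation}\label{normal form}
f(x, y) = \psi(x, |y|^{2}).
\end{equation}
Here $(x, y) \in \R^{p-1} \times \R^{n-p+1}$ are coordinates centered at $c$, and $\psi$ is a diffeomorphism from an open neighborhood of $0 \in \R^{p-1} \times \R$ onto an open subset of $\R^{p}$.
For $p = 1$ one speaks of a \emph{special generic function}.
The condition is local, and it is preserved by local diffeomorphisms of the source and of the target.

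\begin{example}\label{model}
The map $\pr_{p}$ is special generic.
Indeed, it is a submersion where $y \neq 0$.
Near $y = 0$ the sphere is parametrized by $s = w/|w| \in S^{p-1}$ and $y$, and then $\pr_{p} = \psi(s, |y|^{2})$ for the diffeomorphism
$$
\psi \colon S^{p-1} \times (-\infty, 1) \to \R^{p} \setminus \{0\}, \qquad \psi(s, t) = \sqrt{1-t}\, s.
$$
The image of $\pr_{p}$ is $D^{p}$.
Its fibers are connected, being points or spheres of dimension $n-p \geq 1$.
Taking $p = 1$ and rotating, we see that the height function $z \mapsto v \cdot z$ on $S^{n}$ is special generic for every unit vector $v \in \R^{n+1}$.
\end{example}

\subsection{Stein factorization}
Let $f \colon M^{n} \to \R^{p}$ be special generic.
Collapsing each component of each fiber to a point gives a quotient map $q_{f} \colon M^{n} \to W_{f}$ and a factorization $f = \overline{f} \circ q_{f}$.
The space $W_{f}$ is a compact $p$-manifold with boundary, and it is given the smooth structure for which $\overline{f}$ is an immersion \cite[p. 267]{S1}.

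\subsection{Morse perfection}
The \emph{Morse perfection} of $M^{n}$ is the largest $k$ such that there is a smooth family $\eta_{u} \colon M^{n} \to \R$, $u \in S^{k}$, of special generic functions with $\eta_{-u} = -\eta_{u}$ \cite[Definition 0.1]{We}.

\subsection{Homotopy spheres}
Let $g$ be a diffeomorphism of $D^{n-1}$ that is the identity near the boundary.
Define a diffeomorphism $\varphi_{g}$ of $S^{n-1}$ by
$$
\varphi_{g}\bigl(-\sqrt{1-|x|^{2}},\, x\bigr) = \bigl(-\sqrt{1-|g(x)|^{2}},\, g(x)\bigr), \qquad x \in D^{n-1},
$$
and by the identity on the other hemisphere.
By the work of Smale and Cerf, for $n \geq 7$ the assignment $g \mapsto D^{n} \cup_{\varphi_{g}} D^{n}$ is a bijection from isotopy classes of such $g$ to oriented diffeomorphism classes of homotopy $n$-spheres (see \cite{CS}).

\subsection{The Gromoll filtration}\label{gromoll}
The \emph{Gromoll filtration} of a homotopy sphere $\Sigma^{n}$, $n \geq 7$, is the largest $p \leq n-1$ such that $\Sigma^{n} \cong D^{n} \cup_{\varphi_{g}} D^{n}$ for some $g$ that preserves the last $p-1$ coordinates.
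(The standard sphere thus has the top value $n-1$.)
For such a $g$, the map $\varphi_{g}$ also preserves the last $p-1$ coordinates.

\section{Fold perfection of homotopy spheres}\label{fold}

\begin{definition}[\cite{Wr}]
Let $\Sigma^{n}$ be a homotopy sphere.
A special generic map $f \colon \Sigma^{n} \to \R^{p}$ is \emph{standard} if there is a diffeomorphism $W_{f} \cong D^{p}$.
The largest $p < n$ for which such a map exists is the \emph{fold perfection} of $\Sigma^{n}$.
\end{definition}

For instance, a special generic map $f$ with image $D^{p}$ and connected fibers is standard.
In that case $\overline{f}$ is an injective immersion of a compact manifold, and hence a diffeomorphism onto its image $D^{p}$.

\begin{lemma}\label{local}
Let $f \colon \Sigma^{n} \to \R^{p}$ be standard, and let $h \colon \Sigma^{n} \to D^{p}$ be $q_{f}$ followed by a diffeomorphism $W_{f} \cong D^{p}$.
Then each $c \in \Sigma^{n}$ has an open neighborhood $U$ with a local diffeomorphism $\theta \colon U \to S^{n}$ such that
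$$
h|_{U} = \pr_{p} \circ \theta.
$$
\end{lemma}

\begin{proof}
The map $h$ is continuous, is onto $D^{p}$, and has connected fibers.
It is special generic as a map to $\R^{p}$, because $f$ is $h$ followed by an immersion $D^{p} \to \R^{p}$, and such an immersion extends near each point to a local diffeomorphism of $\R^{p}$.

If $c$ is a regular point of $h$, then $h(c)$ is interior to $D^{p}$, so $h(c) = \pr_{p}(z)$ for a regular point $z$ of $\pr_{p}$.
Complete $h$ and $\pr_{p}$ to charts $(h, k)$ at $c$ and $(\pr_{p}, l)$ at $z$ with $k(c) = l(z)$, and take $\theta = (\pr_{p}, l)^{-1} \circ (h, k)$.

If $c$ is singular, write $h(x, y) = \psi(x, |y|^{2})$ on an open neighborhood $U$ of $c$, as in \eqref{normal form}.
Then $c$ is isolated in its connected fiber, so it is the whole fiber.
For small $t < 0$ the point $\psi(0, t)$ therefore lies neither in $h(U)$ nor in the compact set $h(\Sigma^{n} \setminus U)$, whence $h(c) \in \partial D^{p}$.
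The same holds for the other singular points $(x, 0)$.
Thus $1 - |\psi(x, t)|^{2}$ vanishes for $t = 0$, and near the origin it equals $t\, a(x, t)$ with $a$ smooth.
Its differential at the origin is nonzero since $\psi$ is a diffeomorphism and $\psi(0) \neq 0$, so $a(0) \neq 0$.
Substituting $t = |y|^{2}$ gives
$$
a(x, |y|^{2})\, |y|^{2} + |h(x, y)|^{2} = 1,
$$
and $|h| \leq 1$ forces $a(0) > 0$.
Consequently
$$
\theta(x, y) = \Bigl(\sqrt{a(x, |y|^{2})}\; y,\ h(x, y)\Bigr)
$$
is a smooth map from a neighborhood of $c$ to $S^{n}$ with $\pr_{p} \circ \theta = h$.
Its differential at $c$ sends $(\xi, \zeta)$ to $(\sqrt{a(0)}\, \zeta,\ d\psi_{0}(\xi, 0))$ and is injective.
Hence $\theta$ is a local diffeomorphism near $c$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

$(i)$ Let $p$ be the Gromoll filtration of $\Sigma^{n}$, and choose $g$ as in Section \ref{gromoll}.
The suspension of $\varphi_{g}$,
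$$
\Phi\bigl(\sqrt{1-t^{2}}\, z,\ t\bigr) = \bigl(\sqrt{1-t^{2}}\, \varphi_{g}(z),\ t\bigr), \qquad z \in S^{n-1},\ |t| \leq 1,
$$
is a homeomorphism of $S^{n}$ that restricts to a diffeomorphism of $\{|t| < 1\}$ and satisfies $\pr_{p} \circ \Phi = \pr_{p}$.
Give the space $S^{n}$ a new smooth structure by declaring
$$
\theta_{-} = \operatorname{id}|_{\{t < 1\}} \qquad \text{and} \qquad \theta_{+} = \Phi|_{\{t > -1\}}
$$
to be diffeomorphisms onto open subsets of the standard sphere.
These maps identify the two closed hemispheres with standard balls, and on the equator they differ by $\varphi_{g}$.
The new manifold is therefore $D^{n} \cup_{\varphi_{g}} D^{n} \cong \Sigma^{n}$.

On the two open sets we have $\pr_{p} = \pr_{p} \circ \theta_{\pm}$.
By Example \ref{model}, the map $\pr_{p}$ is thus special generic for the new structure as well.
Being the same map, it still has image $D^{p}$ and connected fibers, so it is standard.
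Hence the fold perfection of $\Sigma^{n}$ is at least $p$. \par\medskip

$(ii)$ Let $p$ be the fold perfection of $\Sigma^{n}$, and take $h \colon \Sigma^{n} \to D^{p}$ as in Lemma \ref{local}.
The functions $\eta_{u} = u \cdot h$, $u \in S^{p-1}$, form a smooth family with $\eta_{-u} = -\eta_{u}$.
Locally $\eta_{u} = (0, u) \cdot \theta$ is a height function of $S^{n}$ composed with a local diffeomorphism, so it is special generic by Example \ref{model}.
Hence the Morse perfection of $\Sigma^{n}$ is at least $p-1$. \qed

\section{Applications}\label{applications}

The next statement is \cite[Corollary 3.8]{Wr}.
It shows that the target dimensions of standard maps on $\Sigma^{n}$ form an initial segment of the positive integers.
The proof in \cite{Wr} constructs further charts and combines the Hessian computation with a recognition criterion for folds.
Here it follows in the same way as part $(ii)$.

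\begin{corollary}
Let $h$ be as in Lemma \ref{local}, let $1 \leq q \leq p$, and let $P \colon \R^{p} \to \R^{q}$ be a coordinate projection.
Then $P \circ h$ is a standard special generic map.
\end{corollary}

\begin{proof}
After permuting the coordinates of $D^{p}$, we may assume that $P$ retains the last $q$ of them.
Locally $P \circ h = \pr_{q} \circ \theta$, so $P \circ h$ is special generic, and its image is $D^{q}$.
Each fiber is the preimage under $h$ of a convex subset of $D^{p}$, and is connected because $h$ is a closed surjection with connected fibers.
\end{proof}

\end{document}
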